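\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\prd}{prd}

\newcommand{\C}{{\mathscr{C}}}
\newcommand{\cO}{{\mathscr{O}}}
\newcommand{\cA}{{\mathscr{A}}}
\newcommand{\cK}{{\mathscr{K}}}
\newcommand{\cL}{{\mathscr{L}}}
\newcommand{\cM}{{\mathscr{M}}}
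\newcommand{\cS}{{\mathscr{S}}}
\newcommand{\FI}{{\mathrm{FI}}}
\newcommand{\OI}{{\mathrm{OI}}}
\newcommand{\VI}{{\mathrm{VI}}}
\newcommand{\VIC}{{\mathrm{VIC}}}
\newcommand{\SI}{{\mathrm{SI}}}
\newcommand{\FS}{{\mathrm{FS}}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}

\title{Uniform syzygy bounds for representations of Gr\"obner categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a category is quasi-Gr\"obner through a faithful functor, and that its finitely generated representations are closed under tensor products. We prove that each homological degree of a representation is bounded in terms of its presentation degree, independently of the number of generators and of the coefficient ring. Hence the representations presented in finite degrees form an abelian category. In fact, all representations of a given presentation degree are resolved by direct sums of copies of a single finitely generated one. The results apply to $\FI$, $\OI$ and $\FS^{\op}$, to $\VI$, $\VIC$ and $\SI$ over finite commutative rings, to graphs of fixed genus, to cographs, and to all finite products of these categories.
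\end{abstract}

\maketitle

\section{Introduction}

Proofs of representation stability often carry a finiteness property through a spectral sequence. For this one needs a class of representations of a category $\C$ which is closed under kernels and cokernels. The finitely generated representations form such a class when $\C$ is locally Noetherian, and Sam and Snowden \cite{SS} found a general combinatorial condition, the \emph{quasi-Gr\"obner} property, which guarantees this. However, the modules arising in topology are not always finitely generated, and finite generation alone gives no control on stable ranges. One would rather work with modules \emph{presented in finite degrees}, and bound the degrees of their syzygies without reference to the number of generators. Such bounds do not follow from the Noetherian property: they already fail for graded modules over a polynomial ring in two variables.

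Church and Ellenberg \cite{CE} showed that such bounds exist for the category $\FI$, over every coefficient ring. Their result was extended to $\FI_G$ by Li \cite{Li} and Ramos \cite{Ram}. Gan and Li \cite{GL2} proved that modules presented in finite degrees over $\FI^m$ and similar product categories have finite regularity and form an abelian category, and Gan and Ta \cite{GT1} gave a bound for $\FI^m$. Bounds are also known for $\OI$ \cite{GL4}, for $\VI$ and $\VI^m$ in non-describing characteristic \cite{Nag, GL3, GT2}, and for $\VIC$ and $\SI$ over finite fields with coefficients in a field of characteristic zero \cite{MW}. These proofs rely on well-behaved shift functors or on the semisimplicity of group algebras.

Our goal is a general criterion for this phenomenon, parallel to the criterion of Sam and Snowden for the Noetherian property. It turns out that one further condition suffices. We call $\C$ \emph{admissible} if it is quasi-Gr\"obner through a faithful functor, and the tensor product of two finitely generated $\C$-modules is finitely generated (see Definition \ref{admissible}). We write $\hd_s(V)$ for the $s$-th homological degree of a module $V$, and $\prd(V)$ for its presentation degree.

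\begin{theorem} \label{main}
Let $\C$ be an admissible category. There is a function $\beta:\N\times\N\to\N$ such that the following statements hold over every commutative coefficient ring.
\begin{enumerate}
\item If $V$ is a $\C$-module with $\prd(V)\leqslant r$, then $\hd_s(V)\leqslant\beta(r,s)$ for all $s$.
\item The same bounds hold for the kernel, image and cokernel of every homomorphism between $\C$-modules of presentation degree $\leqslant r$.
\end{enumerate}
In particular, the $\C$-modules presented in finite degrees form an abelian category.
\end{theorem}

Admissible categories are closed under finite products. They include $\FI$, $\OI$ and $\FS^{\op}$; the categories $\VI$, $\VIC$ and $\SI$ over any finite commutative ring; the opposite of the contraction category of graphs of fixed genus; and many hereditary classes of finite structures, such as cographs (see Subsection \ref{examples}). No assumption is made on the characteristic of the coefficients. The condition on tensor products cannot be omitted, as the category $\FI_2$ shows (Example \ref{FI2}).

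Theorem \ref{main} follows from a structural result. The modules of bounded presentation degree, however many generators they have, are all controlled by one finitely generated module.

\begin{theorem} \label{universal}
Let $\C$ be an admissible category and $r\in\N$. There exist a ring $\Gamma$, free of finite rank over $\Z$, and a finitely generated $\Z\C$-module $U$ with a right action of $\Gamma$, having the following properties.
\begin{enumerate}
\item Each value $U(x)$ is a finitely generated projective $\Gamma$-module.
\item For every commutative ring $k$, there are an additive functor $N$ from $k\C$-modules to left $k\otimes\Gamma$-modules and, for $\prd(V)\leqslant r$, a natural isomorphism
\[ V\cong U\otimes_\Gamma N(V). \]
\end{enumerate}
Consequently, every such $V$ has a resolution by direct sums of copies of $k\otimes U$.
\end{theorem}

It follows that, over an admissible category, finiteness of the Castelnuovo-Mumford regularity of finitely generated modules implies a bound for the regularity of all modules in terms of their presentation degree (Corollary \ref{regularity}). Regularity is not always finite (Example \ref{equivalence}). Still, for trees and for the hereditary classes mentioned above, we show that $\beta(r,s)$ can be taken linear in $s$ (Theorem \ref{linear}). Our method does not give explicit values of $\beta$, so it does not replace the numerical bounds in the papers cited above.

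The strategy is as follows. Let $\Lambda$ be the category algebra of the objects of rank $\leqslant r$, and let $M$ be the direct sum of the free modules generated at these objects. A module $V$ with $\prd(V)\leqslant r$ is obtained by tensoring $M$ with a $\Lambda$-module. Although $\Lambda$ usually has wild representation type, we prove that all the $\Lambda$-modules $M(x)$ are summands of finite direct sums of copies of a single finitely generated $\Lambda$-module $Y$ (Theorem \ref{finite type}). Then $U=\Hom_\Lambda(Y,M)$ has the required properties. To construct $Y$ we use Auslander's functorial approach to finite representation type \cite{Aus} and Gabriel's localization theory \cite{Gab}. As in Crawley-Boevey's theory of generic modules \cite{CB}, infinitely many indecomposable summands would give rise to an infinite-dimensional division algebra of endomorphisms.

The new ingredient is Lemma \ref{key}, which rules out such a division algebra. It assembles the flags defined by a Gr\"obner order into one submodule of a tensor product, and applies the ascending chain condition there. No shift functor is involved.

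In Section \ref{preliminaries} we give definitions and examples. Section \ref{division} contains the key lemma, and Section \ref{proofs} the proofs of Theorems \ref{main} and \ref{universal}. In Section \ref{consequences} we deduce some consequences and discuss the hypotheses.

\section{Preliminaries} \label{preliminaries}

\subsection{Notations}
We write $\N=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. The letter $k$ denotes a commutative ring, and unadorned tensor products are over $\Z$. For a module $Y$, we denote by $\add Y$ the class of direct summands of finite direct sums of copies of $Y$.

Let $S$ be a functor from a category to sets. An \emph{element} of $S$ is an element of one of its values. We say that $S$ is
\begin{itemize}
\item \emph{finitely generated} if every element is the image, under some morphism, of one of finitely many fixed elements;
\item \emph{well-quasi-ordered} if in every infinite sequence $\xi_1,\xi_2,\ldots$ of elements there are $i<j$ and a morphism $f$ with $\xi_j=f\xi_i$;
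\item \emph{ordered} if its values are equipped with total orders for which all morphisms act by strictly increasing maps.
\end{itemize}
Every subfunctor of a well-quasi-ordered functor is well-quasi-ordered and finitely generated. We write $kS$ for the $k$-linearization of $S$.

\subsection{Ranked categories and their modules}
A \emph{ranked category} is a small category $\C$ with finite morphism sets and with a rank function $x\mapsto|x|\in\N$ on objects, such that:
\begin{itemize}
\item there are finitely many isomorphism classes of objects of each rank;
\item if $f:x\to y$ is a morphism, then $|x|\leqslant|y|$, with equality if and only if $f$ is invertible.
\end{itemize}
We replace $\C$ by a skeleton whenever this is convenient.

A \emph{$k\C$-module} is a functor from $\C$ to $k$-modules. The modules $P_x=k\C(x,-)$ are projective, and their direct sums are called \emph{free}. A module is \emph{finitely generated} if it is a quotient of a finite direct sum of the $P_x$. Tensor products of modules are formed objectwise.

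\subsection{Homology groups}
For a $k\C$-module $V$, let $H_0(V)(x)$ be the quotient of $V(x)$ by the images of all non-invertible morphisms with target $x$. Let $H_s$ be the $s$-th left derived functor of $H_0$. We set
\[ \hd_s(V)=\sup\{\,|x| : H_s(V)(x)\neq0\,\}, \]
with the value $-1$ if $H_s(V)=0$, and
\[ \prd(V)=\max\{\hd_0(V),\hd_1(V)\},\qquad \reg(V)=\sup_{s\geqslant0}\,(\hd_s(V)-s). \]
We say that $V$ is \emph{presented in finite degrees} if $\prd(V)<\infty$. By induction on the rank, $\hd_0(V)\leqslant r$ if and only if $V$ is generated by its values on objects of rank $\leqslant r$. By the long exact sequence of homology, $\prd(V)\leqslant r$ if and only if $V$ is the cokernel of a map between direct sums of modules $P_x$ with $|x|\leqslant r$.

\subsection{Admissible categories}
Following \cite{SS}, a small category $\cO$ with finite morphism sets is \emph{Gr\"obner} if each functor $\cO(b,-)$ is well-quasi-ordered and can be ordered. A functor $\Phi:\cO\to\C$ has \emph{property} (F) if $\C(x,\Phi(-))$ is finitely generated for each object $x$ of $\C$.

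\begin{definition} \label{admissible}
A ranked category $\C$ is \emph{admissible} if the following two conditions hold.
\begin{enumerate}
\item[(A1)] There are a Gr\"obner category $\cO$ and a faithful, essentially surjective functor $\Phi:\cO\to\C$ with property (F).
\item[(A2)] For all objects $x,y$, the functor $\C(x,-)\times\C(y,-)$ is finitely generated.
\end{enumerate}
\end{definition}

Without the word ``faithful'', (A1) is the definition of a quasi-Gr\"obner category. Condition (A2) says that the tensor product of $P_x$ and $P_y$ is finitely generated; equivalently, finitely generated modules are closed under tensor products. For an admissible category we always fix $\cO$, $\Phi$, and orders on the functors $\cO(b,-)$. A finite disjoint union of such functors is ordered by listing its components one after another.

\begin{lemma} \label{noetherian}
Let $\C$ be admissible and let $R$ be a commutative Noetherian ring.
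\begin{enumerate}
\item Finitely generated $R\cO$-modules and $R\C$-modules are Noetherian, and the pullback functor $\Phi^*$ preserves finite generation.
\item The tensor product over $R$ of two finitely generated $R\cO$-modules is Noetherian.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is \cite[Theorem 1.1.3 and Proposition 3.2.3]{SS}. For (2), it is enough to consider $R\cO(a,-)\otimes_R R\cO(b,-)$. Since $\Phi$ is faithful, this is a submodule of $\Phi^*(P_{\Phi a}\otimes_R P_{\Phi b})$, which is Noetherian by (A2) and (1).
\end{proof}

\subsection{Examples} \label{examples}

\begin{example}
The product of two admissible categories is admissible, the rank being the sum of the ranks. One uses the product of the two functors $\Phi$, lexicographic orders, and the fact that a product of two well-quasi-orders is a well-quasi-order.
\end{example}

\begin{example} \label{structures}
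Let $\cK'$ be a class of finite structures in a finite relational signature, closed under isomorphisms and induced substructures, in which one of the relations is always a linear order. Assume that for every $n$, the members of $\cK'$ with a distinguished $n$-tuple of elements are well-quasi-ordered by embeddings that respect the tuples. Let $\cK$ be obtained from $\cK'$ by forgetting some of the relations.

Then $\cK$, with embeddings as morphisms and cardinality as rank, is admissible. Indeed, let $\cO$ be $\cK'$ with embeddings. It is Gr\"obner, by the assumption and the lexicographic order on embeddings. The forgetful functor is faithful and essentially surjective. It has property (F) because an embedding factors through the substructure induced on its image, and (A2) holds because two embeddings with the same target factor through the union of their images.

Taking linear orders for $\cK'$ gives $\FI$ and $\OI$. For another example, take a plane rooted tree whose inner vertices are labelled $0$ or $1$. Order its leaves from left to right, and join two leaves when their nearest common ancestor has label $1$. The resulting ordered graphs satisfy the assumption, by Kruskal's theorem for plane trees with finitely many labels \cite{Kru}; the distinguished tuple is recorded by labels on the leaves. Forgetting the order gives the class of cographs. The same argument applies to every hereditary class of cographs, for instance to finite sets with an equivalence relation.
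\end{example}

For the linear categories we use a variant of the category of ordered surjections of \cite[Section 8]{SS}. Fix $e\geqslant1$. Let $\cO_e$ have objects $[n]$, $n\in\N$, and let a morphism $[m]\to[n]$ be a surjection $\varphi:[n]\to[m]$ such that $\min\varphi^{-1}(i)$ increases with $i$ and every fiber has cardinality congruent to $1$ modulo $e$. For a finite set $\Sigma$, let $W_\Sigma([n])=\Sigma^n$, with $\varphi$ acting by $w\mapsto w\circ\varphi$.

\begin{lemma} \label{words}
The functor $W_\Sigma$ is well-quasi-ordered and can be ordered. The category $\cO_e$ is Gr\"obner.
\end{lemma}

\begin{proof}
If two words first differ at position $i$, then their images under $\varphi$ first differ at position $\min\varphi^{-1}(i)$. Hence the lexicographic order is preserved.

Given an infinite sequence of words, we may assume that they all use the same letters, and that the number of occurrences of each letter is constant modulo $e$. Mark the first occurrence of each letter in each word. By Higman's lemma \cite{Hig}, some term $w\in\Sigma^m$ is a subword of a later term $w'\in\Sigma^n$, through an increasing map $\iota:[m]\to[n]$ which respects the marks. Put $\varphi(\iota(i))=i$. For $j$ outside the image of $\iota$, let $\varphi(j)$ be the first position of the letter $w'_j$ in $w$. Then $w'=w\circ\varphi$ and $\min\varphi^{-1}(i)=\iota(i)$. The fiber over an unmarked position is a singleton. The fiber over the first position of a letter has cardinality one more than the difference between the numbers of occurrences of that letter in $w'$ and in $w$. Thus $\varphi$ is a morphism of $\cO_e$.

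The last assertion holds because $\cO_e([m],-)$ is a subfunctor of $W_{[m]}$.
\end{proof}

\begin{example} \label{linear categories}
Suppose that $\Phi:\cO_e\to\C$ is faithful and essentially surjective, and that each $\C(x,\Phi(-))$ embeds in some $W_\Sigma$. Then $\C$ is admissible, by Lemma \ref{words} and the identity $W_\Sigma\times W_{\Sigma'}=W_{\Sigma\times\Sigma'}$. This applies to the opposite $\FS^{\op}$ of the category of finite sets and surjections, with $e=1$.

It also applies to the following categories, where $A$ is a nonzero finite commutative ring of characteristic $e$. Their Noetherian property is due to \cite{PS}, and for $\VI$ also to \cite{SS}. Write $\varphi^*:A^m\to A^n$ for the map $v\mapsto v\circ\varphi$.
\begin{itemize}
\item $\VI(A)$ has objects $A^n$, and split injections as morphisms. Let $\Phi(\varphi)=\varphi^*$. A morphism $A^d\to A^n$ is encoded by the word formed by the rows of its matrix.
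\item $\VIC(A)$ has objects $A^n$, and its morphisms are pairs $(f,g)$ of linear maps with $gf=1$. Let $\Phi(\varphi)$ consist of $\varphi^*$ and its transpose; this is a morphism by the condition on fibers. A pair $(f,g)$ is encoded by the word whose $j$-th letter consists of the $j$-th row of $f$ and the $j$-th column of $g$.
\item $\SI(A)$ has objects $H^n$, where $H$ is the symplectic plane over $A$, and its morphisms are the linear maps preserving the forms. Let $\Phi(\varphi)$ be $v\mapsto v\circ\varphi$; it preserves the forms by the condition on fibers. A morphism $H^d\to H^n$ is encoded by its $n$ components in $\Hom_A(H^d,H)$.
\end{itemize}
\end{example}

\begin{example} \label{graphs}
Let $\C$ be the opposite of the category of connected graphs of genus $g$ and contractions, ranked by the number of edges. Proudfoot and Ramos \cite[Theorem 1.1]{PR}, building on work of Barter \cite{Bar} for trees, prove that $\C$ is quasi-Gr\"obner. They use the forgetful functor from rigidified graphs (planar rooted trees if $g=0$), which is faithful. Two contractions $G\to G_1$ and $G\to G_2$ factor through the contraction of those edges which are contracted by both, and the resulting graph has at most $|G_1|+|G_2|$ edges. Hence (A2) holds, and $\C$ is admissible.
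\end{example}

\section{Actions of division algebras} \label{division}

In this section and the next, $\C$ is an admissible category. The following lemma is the only step in the proof of Theorem \ref{main} where (A2) is used.

\begin{lemma} \label{key}
Let $\kappa$ be a field and $D$ a division algebra over $\kappa$. Let $N$ be a functor from $\cO$ to left $D$-vector spaces, and let $B\subseteq N$ be a finitely generated $\kappa\cO$-submodule. Then there is a constant $c$ such that
\[ \dim_\kappa\,(Dv\cap B(a))\leqslant c \]
for every object $a$ of $\cO$ and every $v\in B(a)$.
\end{lemma}

\begin{proof}
Choose a surjection $\kappa S\to B$, $\xi\mapsto b_\xi$, where $S$ is a finite disjoint union of representable functors. Recall that $S$ is ordered. For $\xi\in S(a)$, let $B_{\leqslant\xi}$ be the $\kappa$-subspace of $B(a)$ spanned by the $b_\eta$ with $\eta\leqslant\xi$, and define $B_{<\xi}$ similarly. For each morphism $f$ with source $a$, we have $fB_{\leqslant\xi}\subseteq B_{\leqslant f\xi}$.

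For a $\kappa$-subspace $\Theta$ of $D$, put
\[ Z_\Theta(a)=\bigoplus_{\xi\in S(a)}\big(B(a)\cap\Theta B_{\leqslant\xi}\big)\otimes_\kappa\xi\ \subseteq\ B(a)\otimes_\kappa\kappa S(a), \]
where $\Theta B_{\leqslant\xi}\subseteq N(a)$ is the $\kappa$-span of all products. Since morphisms act $D$-linearly on $N$, this defines a submodule $Z_\Theta$ of $B\otimes_\kappa\kappa S$. The submodule $Z_D$ is the directed union of the $Z_\Theta$ with $\Theta$ finite-dimensional. By Lemma \ref{noetherian} (2), there is a finite-dimensional $\Theta$ with $Z_\Theta=Z_D$. In other words,
\begin{equation} \label{flag}
B(a)\cap DB_{\leqslant\xi}\subseteq\Theta B_{\leqslant\xi}\qquad\text{for all $a$ and all }\xi\in S(a).
\end{equation}

Now let $0\neq v\in B(a)$, and let $\xi$ be the least element of $S(a)$ with $v\in DB_{\leqslant\xi}$. The $D$-subspace $DB_{<\xi}$ does not contain $v$, so it meets $Dv$ trivially. By \eqref{flag}, the space $Dv\cap B(a)$ is contained in $\Theta B_{\leqslant\xi}$, and therefore embeds in $\Theta B_{\leqslant\xi}/\Theta B_{<\xi}$. This quotient is spanned by the image of $\Theta b_\xi$. We may thus take $c=\dim_\kappa\Theta$.
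\end{proof}

\begin{remark}
Graded modules over $\kappa[t_1,t_2]$ are the representations of a Gr\"obner category whose morphisms are the monomials. Take $B=\kappa[t_1,t_2]$, let $N$ be its graded field of fractions, and let $D=\kappa(t_1/t_2)$. For $0\neq v\in B(n)$, the space $Dv\cap B(n)$ has dimension $n+1$. So the lemma fails without (A2).
\end{remark}

\section{Proofs of the main theorems} \label{proofs}

We first study a finitely generated $\C$-module $M$ on which a ring $\Lambda$ acts by endomorphisms. Each value $M(x)$ is then a $\Lambda$-module, and we are interested in its direct summands.

\begin{proposition} \label{local}
Let $R$ be a field or a complete discrete valuation ring, and let $\Lambda$ be an $R$-algebra which is finitely generated as an $R$-module. Let $M$ be a finitely generated $R\C$-module with an $R$-linear right action of $\Lambda$. Then, up to isomorphism, only finitely many indecomposable $\Lambda$-modules are direct summands of the modules $M(x)$.
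\end{proposition}

\begin{proof}
Let $\pi$ generate the maximal ideal of $R$, so that $\pi=0$ if $R$ is a field, and let $\kappa=R/\pi R$. Finitely generated $\Lambda$-modules satisfy the Krull-Schmidt theorem, and the indecomposable ones have local endomorphism rings. Let $\cM$ be the full subcategory of right $\Lambda$-modules consisting of the summands of finite direct sums of $\Lambda$ and the $M(x)$. Let $\cA$ be the category of $R$-linear covariant functors from $\cM$ to $R$-modules. It is a Grothendieck category, so it has injective hulls.

For a finitely generated $\Lambda$-module $X$, let $h_X\in\cA$ be the restriction of $\Hom_\Lambda(X,-)$ to $\cM$. The $h_X$ with $X\in\cM$ are projective generators of $\cA$, and $h=h_\Lambda$ is the forgetful functor. For $T\in\cA$, we write $TM$ for the $R\cO$-module $a\mapsto T(M(\Phi a))$. By additivity, a subobject $T'\subseteq T$ is determined by $T'M$ and $T'(\Lambda)$. Hence $h$ is Noetherian, by Lemma \ref{noetherian} (1). Each $h_X$ embeds in some $h^{\oplus n}$. It follows that every finitely generated object $T$ of $\cA$ is Noetherian, and that $TM$ is finitely generated.

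It suffices to prove that $\bar h=h/\pi h$ has finite length. Indeed, $\bar h(X)=X/\pi X$ is nonzero for every nonzero $X\in\cM$, while a simple object $T$ of $\cA$ is nonzero on at most one indecomposable module up to isomorphism. To see the latter, let $X,X'$ be indecomposable with $0\neq v\in T(X)$ and $T(X')\neq0$. By simplicity there are $g:X\to X'$ and $g':X'\to X$ such that $T(g'g)v=v$. Then $1-g'g$ is not invertible, so $g'g$ is invertible, and $X\cong X'$.

Suppose, for a contradiction, that $\bar h$ has infinite length.

\textbf{Step 1:} We construct an injective object $I$ and a division algebra $D$. By Zorn's lemma, there is a Serre subcategory $\cS$ of the category of Noetherian objects of $\cA$ which is maximal among those containing all objects of finite length but not containing $\bar h$. Since $\bar h$ is Noetherian, it has a quotient $F\notin\cS$ all of whose proper quotients lie in $\cS$. No nonzero subobject of $F$ lies in $\cS$, since $\cS$ is closed under extensions. Any two nonzero subobjects of $F$ intersect nontrivially, for otherwise one would embed in the quotient of $F$ by the other.

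Let $I$ be the injective hull of $F$. Then any two nonzero subobjects of $I$ intersect nontrivially, so $I$ is indecomposable. No nonzero subobject of $I$ lies in $\cS$, so
\begin{equation} \label{orthogonal}
\Hom_\cA(T,I)=0\qquad\text{for all }T\in\cS.
\end{equation}
Let $\varphi\in\End(I)$. If $\ker\varphi=0$, then $\varphi$ is an automorphism. Otherwise $\varphi(F)$ is a proper quotient of $F$, and so $\varphi(F)=0$ by \eqref{orthogonal}. Hence the left ideal $J=\{\varphi:\varphi(F)=0\}$ is the set of non-units of $\End(I)$. It is therefore a two-sided ideal, and $D=\End(I)/J$ is a division ring. Since $\pi F=0$, it is a $\kappa$-algebra. Since $I$ is injective, restriction to $F$ gives an isomorphism $D\cong\Hom_\cA(F,I)$ of $R$-modules.

\textbf{Step 2:} We show that $\dim_\kappa D<\infty$. Let $N=\sum_\varphi\varphi(F)\subseteq I$, where $\varphi$ runs through $\End(I)$. The ideal $J$ annihilates $N$, so $NM$ is a functor from $\cO$ to left $D$-vector spaces. It contains the finitely generated $\kappa\cO$-module $B=FM$. Let $c$ be the constant given by Lemma \ref{key}.

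Suppose that the images of $\varphi_1,\ldots,\varphi_n\in\End(I)$ in $D$ are linearly independent over $\kappa$. Each $\varphi_i^{-1}(F)$ is nonzero, and hence so is
\[ F'=F\cap\varphi_1^{-1}(F)\cap\cdots\cap\varphi_n^{-1}(F). \]
If $F'M$ were zero, the subobjects of $F'$ would be determined by their values at $\Lambda$. As $F'(\Lambda)$ is finite-dimensional over $\kappa$, the object $F'$ would have finite length and would lie in $\cS$, which is impossible. So there are an object $a$ and a nonzero element $v\in F'M(a)$. The elements $\varphi_1v,\ldots,\varphi_nv$ are linearly independent over $\kappa$ and belong to $Dv\cap B(a)$. Therefore $n\leqslant c$.

\textbf{Step 3:} We associate to $I$ a finitely generated $\Lambda$-module $Z$. The Noetherian objects $T$ for which $\Hom_\cA(T,I)$ has finite length over $R$ form a Serre subcategory. It contains $\cS$ by \eqref{orthogonal}, and it contains $F$ by Step 2. By the maximality of $\cS$, it contains $\bar h$. Thus, if $G$ denotes the left $\Lambda$-module $\Hom_\cA(h,I)=I(\Lambda)$, the kernel of $\pi$ on $G$ is finite-dimensional over $\kappa$.

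Moreover, each element of $G$ is killed by a power of $\pi$. Indeed, let $T\subseteq I$ be finitely generated. The kernels of the powers of $\pi$ on $T$ stabilize, so $\pi$ is injective on $\pi^nT$ for large $n$. Then $\pi^nT\cap F=0$, and so $\pi^nT=0$.

Let $E$ be the injective hull of the $R$-module $\kappa$, and write $(-)^\vee=\Hom_R(-,E)$. By the last two paragraphs, $G$ embeds in a finite direct sum of copies of $E$. Since $E^\vee=R$, the right $\Lambda$-module $Z=G^\vee$ is finitely generated.

The functor $X\mapsto\Hom_\cA(h_X,I)$ on finitely generated $\Lambda$-modules is additive and right exact, because $I$ is injective. Its value at $\Lambda$ is $G$. We obtain natural isomorphisms
\begin{equation} \label{duality}
\Hom_\cA(h_X,I)\cong X\otimes_\Lambda G,\qquad (X\otimes_\Lambda G)^\vee\cong\Hom_\Lambda(X,Z).
\end{equation}

\textbf{Step 4:} We show that $Z\in\cM$, and reach a contradiction. Since $h_Z$ is finitely generated, there is an epimorphism $h_X\to h_Z$ with $X\in\cM$. By Yoneda's lemma it is induced by a homomorphism $u:Z\to X$. The map $\Hom_\cA(h_Z,I)\to\Hom_\cA(h_X,I)$ is injective. Dualizing and using \eqref{duality}, we find that
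\[ \Hom_\Lambda(X,Z)\to\Hom_\Lambda(Z,Z),\qquad g\mapsto gu, \]
is surjective. Hence $u$ splits, and $Z\in\cM$.

For any $X\in\cM$, we have $I(X)\cong X\otimes_\Lambda G$ by \eqref{duality}. If $0\neq v\in I(X)$, then some element of $I(X)^\vee$ is nonzero on $v$. That element corresponds to a homomorphism $g:X\to Z$, and it factors through $I(g):I(X)\to I(Z)$. So $I(g)v\neq0$. It follows that every nonzero subobject of $I$ has a nonzero value at $Z$.

Choose a nonzero subobject $F'\subseteq F$ with $\dim_\kappa F'(Z)$ minimal, and let $F''$ be the subobject generated by $F'(Z)$. Every nonzero subobject of $F''$ has value $F'(Z)$ at $Z$, and so equals $F''$. Thus $F''$ is a simple subobject of $F$. This is a contradiction, because simple objects lie in $\cS$.
\end{proof}

Over the integers we need a statement which is uniform in the prime.

\begin{theorem} \label{finite type}
Let $\Lambda$ be a ring which is finitely generated as an abelian group, and let $M$ be a finitely generated $\Z\C$-module with a right action of $\Lambda$. Then there are objects $x_1,\ldots,x_n$ such that, for every object $x$, the $\Lambda$-module $M(x)$ belongs to $\add(M(x_1)\oplus\cdots\oplus M(x_n))$.
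\end{theorem}

\begin{proof}
A subscript $p$ will denote the tensor product with the ring $\Z_p$ of $p$-adic integers. For finitely generated $\Lambda$-modules $X$ and $Y$, we have $X\in\add Y$ if and only if the composition map
\[ \Hom_\Lambda(Y,X)\otimes\Hom_\Lambda(X,Y)\to\End_\Lambda(X) \]
is surjective. The formation of this map commutes with flat base change, and its cokernel is a finitely generated abelian group. Hence $X\in\add Y$ if and only if $X_p\in\add Y_p$ for all primes $p$.

By Proposition \ref{local} over $\Q$, there is a finite direct sum $Y$ of values of $M$ such that $\Q\otimes M(x)\in\add(\Q\otimes Y)$ for all $x$. We claim that, for all primes $p$ outside a finite set, $M(x)_p\in\add Y_p$ for all $x$. Given the claim, the theorem follows by applying Proposition \ref{local} over $\Z_p$ for each remaining prime, and adding finitely many values of $M$ to $Y$.

Let $\Gamma=\End_\Lambda(Y)$ and $W=\Hom_\Lambda(Y,M)$. Let $J\subseteq\Gamma$ be the inverse image of the Jacobson radical of $\Q\otimes\Gamma$, and put $\bar\Gamma=\Gamma/J$, which is an order in a semisimple $\Q$-algebra. Let $\varepsilon:W\otimes_\Gamma Y\to M$ be the evaluation map. Consider the four $\Z\C$-modules
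\begin{equation} \label{four}
\ker\varepsilon,\qquad\operatorname{coker}\varepsilon,\qquad\Tor_1^\Gamma(W,\bar\Gamma),\qquad\text{the $\Z$-torsion of }W\otimes_\Gamma\bar\Gamma.
\end{equation}
Each is a subquotient of a finite direct sum of copies of $M$, and so is finitely generated. By the choice of $Y$, the map $\Q\otimes\varepsilon$ is an isomorphism and each $\Q\otimes W(x)$ is projective over $\Q\otimes\Gamma$. Thus the modules \eqref{four} vanish after tensoring with $\Q$. Being finitely generated, they are killed by one positive integer $d$. We may assume that $d$ is also divisible by the order of the torsion subgroup of $\Gamma$, and by the discriminant of the regular trace form of $\bar\Gamma$.

Let $p$ be a prime not dividing $d$. Then $J_p$ is nilpotent and $\bar\Gamma/p\bar\Gamma$ is semisimple, so $\bar\Gamma/p\bar\Gamma$ is the quotient of $\Gamma_p$ by its radical. The exact sequence
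\[ 0\to\bar\Gamma_p\xrightarrow{\ p\ }\bar\Gamma_p\to\bar\Gamma/p\bar\Gamma\to0 \]
and the vanishing at $p$ of the last two modules in \eqref{four} show that
\[ \Tor_1^{\Gamma_p}(W(x)_p,\bar\Gamma/p\bar\Gamma)=0 \]
for all $x$. By Nakayama's lemma, the kernel of a projective cover of $W(x)_p$ is zero, so $W(x)_p$ is projective. Since $\varepsilon_p$ is an isomorphism, $M(x)_p\cong W(x)_p\otimes_{\Gamma_p}Y_p$ lies in $\add Y_p$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Assume that $\C$ is skeletal, and put
\begin{equation} \label{Lambda}
\Lambda=\bigoplus_{|y|,|z|\leqslant r}\Z\C(y,z),\qquad M=\bigoplus_{|y|\leqslant r}\Z\C(y,-).
\end{equation}
Composition makes $\Lambda$ a ring, free of finite rank over $\Z$, which acts on the right on $M$. For a $k\C$-module $V$, the sum $V_{\leqslant r}=\bigoplus_{|y|\leqslant r}V(y)$ is a left $k\otimes\Lambda$-module, and there is a natural map
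\begin{equation} \label{counit}
M\otimes_\Lambda V_{\leqslant r}\to V,\qquad f\otimes v\mapsto fv.
\end{equation}
If $V=P_y$ with $|y|\leqslant r$, then $V_{\leqslant r}=k\otimes\Lambda1_y$, and \eqref{counit} is an isomorphism. Both sides of \eqref{counit} preserve direct sums and cokernels, so it is an isomorphism whenever $\prd(V)\leqslant r$.

By Theorem \ref{finite type}, there is a finite direct sum $Y$ of values of $M$ with $M(x)\in\add Y$ for all $x$. Define
\[ \Gamma=\End_\Lambda(Y),\qquad U=\Hom_\Lambda(Y,M),\qquad N(V)=Y\otimes_\Lambda V_{\leqslant r}. \]
Since $Y$ is free of finite rank over $\Z$, so is $\Gamma$. The module $U$ embeds in a finite direct sum of copies of $M$, so it is finitely generated. For $X\in\add Y$, the $\Gamma$-module $\Hom_\Lambda(Y,X)$ is finitely generated and projective, and the evaluation map $\Hom_\Lambda(Y,X)\otimes_\Gamma Y\to X$ is an isomorphism; both facts are clear for $X=Y$ and pass to finite sums and summands. This proves (1), and gives $U\otimes_\Gamma Y\cong M$. Together with \eqref{counit}, it proves (2).

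By (1), the functor $U\otimes_\Gamma-$ is exact. Applying it to a free resolution of $N(V)$ over $k\otimes\Gamma$, we obtain the last assertion.
\end{proof}

\begin{lemma} \label{bound}
Let $\Gamma$ and $U$ be as in Theorem \ref{universal}. For every left $k\otimes\Gamma$-module $N$ and every $s\in\N$,
\[ \hd_s(U\otimes_\Gamma N)\leqslant\max_{j\leqslant s}\,\hd_j(k\otimes U)\leqslant\max_{j\leqslant s}\,\hd_j(U)<\infty. \]
\end{lemma}

\begin{proof}
Write $N$ as the quotient of a free $k\otimes\Gamma$-module by a submodule $N'$. We get an exact sequence
\[ 0\to U\otimes_\Gamma N'\to U'\to U\otimes_\Gamma N\to0, \]
in which $U'$ is a direct sum of copies of $k\otimes U$. The first inequality follows from the long exact sequence of homology, by induction on $s$.

By Lemma \ref{noetherian}, $U$ has a resolution $P_\bullet$ by finitely generated free $\Z\C$-modules, so each $\hd_j(U)$ is finite. The values of $U$ are free abelian groups, so $k\otimes P_\bullet$ is a free resolution of $k\otimes U$. For each $x$, the complex $H_0(P_\bullet)(x)$ consists of free abelian groups, and its tensor product with $k$ computes $H_j(k\otimes U)(x)$. By the universal coefficient theorem, this group vanishes if $H_j(U)(x)$ and $H_{j-1}(U)(x)$ vanish. This gives the second inequality.
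\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $r$, let $U$ be as in Theorem \ref{universal}, and set
\[ \beta(r,s)=\max\{0,\hd_0(U),\ldots,\hd_s(U)\}. \]
Statement (1) follows from Theorem \ref{universal} and Lemma \ref{bound}. A homomorphism $\alpha$ between modules of presentation degree $\leqslant r$ is isomorphic to $U\otimes_\Gamma N(\alpha)$. As $U\otimes_\Gamma-$ is exact, the kernel, image and cokernel of $\alpha$ are obtained by applying it to those of $N(\alpha)$. So (2) follows from Lemma \ref{bound} as well. In particular, the modules presented in finite degrees are closed under kernels, cokernels and finite direct sums.
\end{proof}

\section{Some consequences} \label{consequences}

\subsection{Castelnuovo-Mumford regularity}
For admissible categories, a theorem of Church-Ellenberg type is equivalent to its qualitative form for finitely generated modules.

\begin{corollary} \label{regularity}
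Let $\C$ be admissible and let $k$ be Noetherian. The following are equivalent:
\begin{enumerate}
\item every finitely generated $k\C$-module has finite regularity;
\item every $k\C$-module presented in finite degrees has finite regularity;
\item there is a function $\rho:\N\to\N$ such that $\reg(V)\leqslant\rho(r)$ for every $k\C$-module $V$ with $\prd(V)\leqslant r$.
\end{enumerate}
If these hold for $k=\Z$, then a single function $\rho$ works for all commutative rings.
\end{corollary}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Lemma \ref{noetherian}. If $\prd(V)\leqslant r$, then Theorem \ref{universal} and Lemma \ref{bound} give
\[ \reg(V)\leqslant\reg(k\otimes U)\leqslant\reg(U), \]
where $k$ may be any commutative ring. The remaining assertions follow, since $U$ is finitely generated and depends only on $\C$ and $r$.
\end{proof}

For example, Gan and Li \cite{GL1} proved that finitely generated modules over $\FI^m$ and $\OI^m$ have finite regularity when the coefficient ring is Noetherian. The corollary turns this into a bound in terms of $m$ and $\prd(V)$ over all commutative rings. For $\FI^m$ it recovers the theorem of \cite{GL2}, and the existence of the bound in \cite{GT1}.

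\subsection{Modules over a field}
Over a field, all modules of bounded presentation degree are built from finitely many pieces.

\begin{corollary}
Let $\C$ be admissible, $k$ a field and $r\in\N$. There are finitely generated $k\C$-modules $L_1,\ldots,L_n$ and an integer $\ell$ such that every $k\C$-module $V$ with $\prd(V)\leqslant r$ has a filtration of length $\leqslant\ell$ whose factors are direct sums of copies of the $L_i$. If $V$ is also finitely generated, then the function $x\mapsto\dim_kV(x)$ is an $\N$-linear combination of the functions $x\mapsto\dim_kL_i(x)$.
\end{corollary}

\begin{proof}
The algebra $k\otimes\Gamma$ is finite-dimensional. Apply the exact functor $U\otimes_\Gamma-$ to its simple modules to get the $L_i$, and to the radical filtration of $N(V)$ to get the filtration. If $V$ is finitely generated, then $N(V)$ has finite length.
\end{proof}

Thus any property of $\C$-modules which is preserved by direct sums and extensions, such as a given range of injectivity of the transition maps, needs to be checked only for $L_1,\ldots,L_n$.

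\subsection{Linear bounds}
We write $\C/x$ for the category of morphisms with target $x$. The rank of an object of $\C/x$ is the rank of its source.

\begin{definition}
An admissible category $\C$ is \emph{of lattice type} if $\Phi$ can be chosen so that, for every object $a$ of $\cO$, the functor $\cO/a\to\C/\Phi a$ is an equivalence, and these categories are equivalent to a finite lattice in which $|t\vee t'|\leqslant|t|+|t'|$.
\end{definition}

The categories of Example \ref{structures} are of lattice type, the lattice being that of all subsets of a structure. So is the category of trees (Example \ref{graphs} with $g=0$), with the lattice of subsets of uncontracted edges. The condition is preserved by finite products.

\begin{theorem} \label{linear}
Let $\C$ be of lattice type and $r\in\N$. There is a constant $c$ such that, over every commutative ring, each $\C$-module $V$ with $\prd(V)\leqslant r$ satisfies $\hd_s(V)\leqslant c(s+1)$ for all $s$.
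\end{theorem}

\begin{proof}
By Lemma \ref{bound}, it is enough to prove such a bound for the single module $U$. We do this by passing to initial terms and using Taylor's resolution \cite{Tay}. Choose an exact sequence
\[ 0\to K\to\Z S\to\Phi^*U\to0, \]
where $S$ is a finite disjoint union of representable functors. For $\xi\in S(b)$, let $I(b,\xi)\subseteq\Z$ be the ideal of coefficients of $\xi$ in those elements of $K(b)$ which involve only basis elements $\leqslant\xi$. The groups $\bigoplus_\xi I(b,\xi)\xi$ form a submodule of $\Z S$. It is generated by finitely many nonzero elements $n_i\xi_i$, with $n_i\in\Z$ and $\xi_i\in S(b_i)$. Let $c\in\N$ be at least as large as every $|\Phi b_i|$, and as $|\Phi b|$ for every component $\cO(b,-)$ of $S$.

Fix $s$ and an object $x=\Phi a$ with $|x|>c(s+1)$. We must show that $H_s(U)(x)=0$. Let $\cL$ be the lattice $\cO/a\simeq\C/x$. Modules over $\cO$ and over $\C$ restrict to $\cL$ by evaluation on sources. Let $Q_t$ be the representable $\Z\cL$-module at $t$; its value at $t'$ is $\Z$ if $t\leqslant t'$, and $0$ otherwise. For a $\Z\cL$-module, let $\tau_0$ be its value at the top element modulo the images of all other values, and let $\tau_j$ be the left derived functors of $\tau_0$. Note that $\tau_0(Q_t)=0$ if $|t|<|x|$.

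The module $\Z\C(y,-)$ restricts to the direct sum of the $Q_{[f]}$ over all $f:y\to x$, where $[f]$ is the class of $f$ in $\cL$; the same holds over $\cO$. Since restriction is exact, $H_j(U)(x)=\tau_j(U|_\cL)$. Moreover $\Z S|_\cL$ is projective and is killed by $\tau_0$. So it suffices to prove that $\tau_j(K|_\cL)=0$ for $j\leqslant s$.

For each $t\in\cL$, we regard $S(t)$ as an ordered subset of $S(a)$. The order of $S(a)$ then gives a finite filtration of $K|_\cL$, with one factor $K_\xi$ for each $\xi\in S(a)$. List the pairs $(i,f)$ with $f:b_i\to a$ and $f\xi_i=\xi$, and for the $l$-th pair put $m_l=n_i$ and $t_l=[f]$. Then $|t_l|\leqslant c$, and by the choice of the $n_i\xi_i$,
\[ K_\xi(t)=\sum_{l:\,t_l\leqslant t}m_l\Z. \]
For a nonempty set $\sigma$ of indices, let $m_\sigma$ be the least common multiple of the $m_l$ and let $t_\sigma$ be the join of the $t_l$, for $l\in\sigma$. The projective modules
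\[ T_j=\bigoplus_{\#\sigma=j+1}m_\sigma Q_{t_\sigma}, \]
with alternating sums of inclusions as differentials, form a resolution of $K_\xi$. To check exactness, evaluate at $t$ and localize at a prime $p$. If there is no $l$ with $t_l\leqslant t$, all terms vanish. Otherwise choose among these an index $l$ for which $m_l$ has the least $p$-adic valuation; then $\sigma\mapsto\sigma\cup\{l\}$ gives a contracting homotopy of the augmented complex.

For $j\leqslant s$ and $\#\sigma=j+1$, we have $|t_\sigma|\leqslant c(s+1)<|x|$, so $\tau_0(T_j)=0$. Hence $\tau_j(K_\xi)=0$ for all $\xi$, and therefore $\tau_j(K|_\cL)=0$.
\end{proof}

The next example shows that the slope in this theorem cannot in general be reduced to $1$.

\begin{example} \label{equivalence}
Let $\C$ be the category of finite sets with an equivalence relation, and let $k$ be a field. Let $V$ be the quotient of the constant module $P_\emptyset$ by the submodule generated at the object consisting of two equivalent points. Then $\prd(V)=2$. Let $x$ consist of $s\geqslant1$ classes of size $2$. On the lattice of subsets of $x$, the Taylor resolution of $V$ has in homological degree $j$ one representable module for each union of $j$ classes. Hence $H_s(V)(x)=k$ and $\hd_s(V)\geqslant2s$, so $\reg(V)$ is infinite.
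\end{example}

\subsection{On the hypotheses}
The Remark following the proof of the main theorem in \cite{GL2} raises the case of $\FI_d$. The next example shows that the analogous statement fails there, and that (A2) cannot be dropped from Theorem \ref{main}. See \cite{SS2} for bounds on $\FI_d$-modules in characteristic zero which use more terms of a resolution.

\begin{example} \label{FI2}
A morphism in $\FI_2$ is an injection of finite sets together with a $2$-coloring of the complement of its image. This category satisfies (A1), through the forgetful functor $\OI_2\to\FI_2$ \cite[Section 7]{SS}. Take $k=\Q$ and $A=\Q[t_1,t_2]$. Taking coinvariants under the symmetric groups gives an exact functor from $\FI_2$-modules to graded $A$-modules, which sends $P_{[m]}$ to $A(-m)$.

For $n\geqslant1$, consider the map $A(-1)^{n+1}\to A^n$ given by $e_j\mapsto t_1f_j-t_2f_{j-1}$ for $0\leqslant j\leqslant n$, where $f_{-1}=f_n=0$. Its kernel is generated by $\sum_jt_1^jt_2^{n-j}e_j$, which has degree $n+1$. The map lifts to $\alpha_n:P_{[1]}^{\oplus(n+1)}\to P_{[0]}^{\oplus n}$, and therefore $\hd_0(\ker\alpha_n)\geqslant n+1$. The cokernel of $\bigoplus_n\alpha_n$ has presentation degree $1$, while the kernel is not generated in finite degrees. The image has finite $\hd_0$ and infinite $\hd_1$, so the cokernel has infinite $\hd_2$.
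\end{example}

\begin{remark}
The finiteness statement of Theorem \ref{finite type} is also necessary for Theorem \ref{main}. Let $\C$ be any ranked category such that $\Z\C$-modules presented in finite degrees are closed under kernels, and let $\Lambda$ and $M$ be as in \eqref{Lambda}. Each $\Hom_\Lambda(M(x),M)$ is the kernel of a map between finite direct sums of copies of $M$. The direct sum of these kernels over all $x$ is generated in degrees $\leqslant n$ for some $n$. Hence the identity of each $M(x)$ is a sum of maps factoring through modules $M(y)$ with $|y|\leqslant n$; that is, $M(x)\in\add\bigoplus_{|y|\leqslant n}M(y)$.
\end{remark}

\begin{remark}
We have assumed that morphism sets are finite, whereas \cite{GL2, Ram} also cover some categories with infinite automorphism groups. We do not know whether (A1) can be replaced by the Noetherian property alone.
\end{remark}

\end{document}
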